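\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\replf}{rep_{l.f.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
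\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\tB}{\widetilde B}
\newcommand{\hH}{\widehat H}
\newcommand{\tg}{{\tilde{\mathbf g}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q_k}}

\title[Generic bases in all acyclic types]{Generic bases of acyclic skew-symmetrizable cluster algebras: valuations and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mou and Su showed that the generic Caldero--Chapoton functions of locally free modules over a Geiss--Leclerc--Schr\"oer algebra form a basis of the cluster algebra, provided that the type is affine and the coefficients have full rank. We remove both hypotheses and prove that the basis is valuatively independent in every seed. It therefore restricts to a basis of the upper cluster algebra in which any given frozen variables are left uninverted. We also lift it to a bar-invariant, valuatively independent basis of the quantum cluster algebra that contains all quantum cluster monomials.
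\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a symmetrizable $n\times n$ Cartan matrix with symmetrizer $D$ and acyclic orientation $\Omega$. These data determine a skew-symmetrizable matrix $B$ and a finite-dimensional complex algebra $H=H(C,D,\Omega)$, defined by Geiss, Leclerc and Schr\"oer \cite{GLS1}. A locally free $H$-module has a Caldero--Chapoton (CC) function, built from the Euler characteristics of its varieties of locally free submodules \cite{GLS5}. For an $m\times n$ integer matrix $\tB$ extending $B$, Mou and Su \cite{MS} considered the set of generic CC functions
\[
\cS=\{X_\tg\mid \tg\in\Z^m\}\subseteq\Z[x_1^\pm,\dots,x_m^\pm];
\]
see Definition~\ref{def:generic}. They proved \cite[Theorem 1.2]{MS} that $\cS$ is a basis of the cluster algebra $\cA(\tB)$ containing the cluster monomials when $C$ is of affine type and $\tB$ has full rank. All frozen variables are inverted in $\cA(\tB)$.

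Our first theorem lifts these three restrictions. For a set $J$ of frozen indices, let $\mathcal U_J(\tB)$ be the upper cluster algebra in which the $x_j$ with $j\in J$ are not inverted. One has $\mathcal U_\varnothing(\tB)=\cA(\tB)$.

\begin{theorem}[Theorems \ref{thm:basis} and \ref{thm:pointed}]\label{thm:A}
Let $(C,D,\Omega)$ and $\tB$ be arbitrary.
\begin{enumerate}
\item The set $\cS$ is a $\Z$-basis of $\cA(\tB)$. It contains all cluster monomials and is independent of $D$.
\item For every $J$, the set $\cS\cap\mathcal U_J(\tB)$ is a $\Z$-basis of $\mathcal U_J(\tB)$.
\item If $\tB$ has full rank, every element of $\cS$ is compatibly pointed at all seeds.
\end{enumerate}
\end{theorem}

The basis property in (1) holds for any choice of one locally free module of each rank (Theorem~\ref{thm:any}). What distinguishes the generic choice is the next result, from which we deduce (2), (3) and the statement on cluster monomials. We write $\Newt_t(z)$ for the Newton polytope of the Laurent expansion of $z$ in a seed $t$.

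\begin{theorem}[Theorem \ref{thm:val}]\label{thm:B}
For every $(C,D,\Omega)$ and $\tB$, the basis $\cS$ is valuatively independent. That is, for every seed $t$ and every finite linear combination,
\begin{equation}\label{eq:val}
\Newt_t\Big(\sum a_\tg X_\tg\Big)=\conv\bigcup_{a_\tg\ne0}\Newt_t(X_\tg).
\end{equation}
\end{theorem}

For theta functions this property was conjectured by Gross, Hacking, Keel and Kontsevich \cite{GHKK} and proved by Cheung, Magee, Mandel and Muller \cite{CMMM}, using positive scattering diagrams. Generic CC functions can have negative coefficients, already for symmetric $C$ \cite[Example 3.6]{DWZ}. We argue instead with general representations of an unfolded quiver.

\begin{theorem}[Theorem \ref{thm:quantum}]\label{thm:C}
For every compatible pair $(\tB,\Lambda)$ with $B$ acyclic, the quantum cluster algebra $\cA_q(\tB,\Lambda)$ has a bar-invariant $\Z[q^{\pm1/2}]$-basis $\{X^q_\tg\}$ with $X^q_\tg|_{q^{1/2}=1}=X_\tg$. This basis contains all quantum cluster monomials and satisfies \eqref{eq:val}.
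\end{theorem}

Generic bases were introduced for quivers by Dupont \cite{Du} and developed in \cite{DXX,GLS12,Pl,Q2}. Qin \cite{Q1} quantized them for acyclic quivers, and Rupel \cite{Ru} described the quantum cluster variables of acyclic valued quivers. Beyond \cite{MS}, the closest work is that of Fei \cite{F2} on ramified quivers with potentials. Given an order and a reddening sequence, he obtains bases of skew-symmetrizable upper cluster algebras from generic monodromy characters, and he specializes coefficients by means of theta functions. The elements of $\cS$ are also monodromy traces (Lemma~\ref{lem:psi}). So parts (1) and (3) of Theorem~\ref{thm:A} overlap with the acyclic case of his theory, although our proofs are different. To our knowledge, part (2) and Theorems~\ref{thm:B} and~\ref{thm:C} are new for non-symmetric $C$. Another bar-invariant quantum basis, the common triangular basis, is constructed by Fei and Liu \cite{FL}; they prove its compatibility with uninverted frozen variables under an additional condition.

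Section~\ref{sec:H} introduces $H$, an order lifting it, and the unfolded quiver. Section~\ref{sec:quiver} proves the result on quiver representations behind Theorem~\ref{thm:B}. Section~\ref{sec:cluster} collects what we need on cluster algebras. Section~\ref{sec:cc} treats CC functions of arbitrary locally free modules, Section~\ref{sec:generic} the generic ones, and Section~\ref{sec:quantum} their quantization.

\section{\texorpdfstring{Representations of $H(C,D,\Omega)$}{Representations of H}}\label{sec:H}

\subsection{\texorpdfstring{The algebra $H$ and its order}{The algebra H and its order}}
Let $I=\{1,\dots,n\}$, $C=(c_{ij})$ and $D=\operatorname{diag}(c_i)$, with $DC$ symmetric. We number the vertices so that $\Omega=\{(i,j)\mid i<j,\ c_{ij}<0\}$, and we draw $(i,j)\in\Omega$ as an arrow $j\to i$. The matrix $B$ has entries $b_{ij}=-c_{ij}$ for $i<j$, $b_{ij}=c_{ij}$ for $i>j$, and $b_{ii}=0$. Standard basis vectors are denoted by $\alpha_i$. For an integer vector we write $\bv=\bv^+-\bv^-$, where $\bv^\pm\ge0$ have disjoint supports.

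Put $R=\CC[[\epsilon]]$ and $\K=\CC((\epsilon))$. Following \cite[Section 4]{GLS20}, define
\[
\hH_i=\CC[[\epsilon^{1/c_i}]],\qquad {}_i\hH_j=\CC[[\epsilon^{1/c_i},\epsilon^{1/c_j}]]^{\oplus\gcd(c_{ij},c_{ji})}\quad\text{for }(i,j)\in\Omega .
\]
The bimodule ${}_i\hH_j$ is free of rank $|c_{ij}|$ over $\hH_i$ and free of rank $|c_{ji}|$ over $\hH_j$. Let $\hH$ be the tensor algebra of $\bigoplus{}_i\hH_j$ over $\prod\hH_i$. By \cite[Proposition 4.1]{GLS20},
\begin{equation}\label{eq:trunc}
\hH/\epsilon^k\hH\cong H(C,kD,\Omega)\qquad(k\ge1),
\end{equation}
which the reader may take as the definition of the right-hand side. We write $H$, $H_i$ and ${}_iH_j$ for the reductions modulo $\epsilon$.

\subsection{Locally free modules}
An $H$-module $M$ consists of $H_i$-modules $M_i$ and $H_i$-linear maps ${}_iH_j\otimes_{H_j}M_j\to M_i$. It is \emph{locally free of rank} $\br\in\N^n$ if $M_i\cong H_i^{r_i}$ for all $i$. The module structures on $(H_i^{r_i})_i$ form an affine space $\replf(H,\br)$. Let $\Gr^H_\be(M)$ be the variety of locally free submodules of rank $\be$, and put
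\[
F_M=\sum_{\be}\chi(\Gr^H_\be(M))\,y^\be\in\Z[y_1,\dots,y_n].
\]
The function $M\mapsto F_M$ is constructible. Its value on a dense open subset of $\replf(H,\br)$ is the \emph{generic $F$-polynomial} $F_\br$ of \cite{MS}.

For $\bv\in\Z^n$ define $\bg(\bv)\in\Z^n$ by $\bg(\bv)_k=-v_k+\sum_{j<k}|b_{kj}|v_j^+$. This is a bijection of $\Z^n$, by triangularity. If $\br=\bv^+$ and $0\le\be\le\br$, then
\begin{equation}\label{eq:exp}
(\bg(\bv)+B\be)_k=-v_k+a+b,\quad\text{where}\quad a=\sum_{j>k}|b_{kj}|e_j,\quad b=\sum_{j<k}|b_{kj}|(r_j-e_j).
\end{equation}

\subsection{The unfolded quiver}\label{sec:unfold}
Let $\K_i=\hH_i\otimes_R\K$, a field of degree $c_i$ over $\K$. The algebra $\hH\otimes_R\overline\K$ is a tensor algebra over a product of copies of $\overline\K$. It is therefore the path algebra of an acyclic quiver $\overline Q$. This quiver has $c_i$ vertices above $i$, permuted transitively by $\operatorname{Gal}(\overline\K/\K)$. A vertex above $k$ receives $|b_{kj}|$ arrows in total from the vertices above $j>k$, and sends $|b_{kj}|$ arrows to those above $j<k$.

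For $\bv\in\Z^n$, let $\overline\bv$ have entry $v_i$ at every vertex above $i$. The Euler form of $\overline Q$ gives
\begin{equation}\label{eq:euler}
\langle\be,\bff\rangle\coloneqq\langle\overline\be,\overline\bff\rangle=\sum_ic_ie_if_i-\sum_{i<j}c_ib_{ij}e_jf_i .
\end{equation}

\section{General representations of acyclic quivers}\label{sec:quiver}

In this section $Q$ is any acyclic quiver, with Euler form $\langle-,-\rangle$, and the ground field is algebraically closed of characteristic zero.

\subsection{Subrepresentations}
Write $\ba\hookrightarrow\bd$ if every representation of dimension $\bd$ has a subrepresentation of dimension $\ba$. We call a representation of dimension $\bd$ \emph{general} if $\ba\hookrightarrow\bd$ for the dimension $\ba$ of each of its subrepresentations. Having a subrepresentation of a given dimension is a closed condition, so the general representations form a dense open set.

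By Schofield \cite[Theorem 3.3]{Sc}, $\ba\hookrightarrow\ba+\bb$ if and only if $\Ext^1(V,W)=0$ for some $V$ and $W$ of dimensions $\ba$ and $\bb$. The variety of representations of dimension $\ba+\bb$ equipped with a subrepresentation of dimension $\ba$ is irreducible. So in this case, on a dense open set of representations, we may also require the subrepresentation or the quotient to satisfy any given non-empty open condition.

Let $\theta$ be a real linear form on dimension vectors. Consider the classes
\begin{align*}
\mathcal T&=\{T\mid\theta(L)>0\text{ for all non-zero quotients $L$ of }T\},\\
\mathcal F&=\{F\mid\theta(L)\le0\text{ for all }L\subseteq F\},
\end{align*}
as in \cite{BKT}. Clearly $\Hom(\mathcal T,\mathcal F)=0$. The subrepresentations of $V$ on which $\theta$ is maximal are closed under sums and intersections. So there is a smallest one $T_{\min}$ and a largest one $T_{\max}$. We have $T_{\min}\in\mathcal T$ and $V/T_{\min}\in\mathcal F$. For general $V$ of dimension $\bd$, the vector $\bt_\theta(\bd)\coloneqq\underline\dim\,T_{\min}$ is the smallest $\ba\hookrightarrow\bd$ maximizing $\theta$, and thus does not depend on $V$.

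\begin{lemma}\label{lem:open}
Let $\mathcal Z=\{Z\mid\tau^{-1}Z\in\mathcal T\}$, where $\tau$ is the Auslander--Reiten translation. Then $\Ext^1(\mathcal F,\mathcal Z)=0$, and membership in $\mathcal F$ and in $\mathcal Z$ are open conditions.
\end{lemma}

\begin{proof}
The first claim is the formula $\Ext^1(F,Z)\cong\Hom(\tau^{-1}Z,F)^*$, and openness of $\mathcal F$ is clear. Apply the inverse Nakayama functor to the standard injective resolution of $Z$. This presents $\tau^{-1}Z$ as the cokernel of a map $\phi_Z\colon P'\to P$, where $P$ and $P'$ depend only on $\underline\dim\,Z$ and $\phi_Z$ depends algebraically on $Z$. Now $Z\notin\mathcal Z$ if and only if the image of $\phi_Z$ lies in some $L\subsetneq P$ with $\theta(P/L)\le0$. Such $L$ form a projective variety, so this condition is closed.
\end{proof}

\subsection{An injectivity statement}
For $\bd\in\Z^{Q_0}$ put $\bt=\bt_\theta(\bd^+)$ and $\bff=\bd^+-\bt$, and define the linear form
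\[
\lambda_\bd(\ba)=\bd^-\cdot\ba-\langle\bt,\ba\rangle-\langle\ba,\bff\rangle .
\]

\begin{proposition}\label{prop:inj}
For every $\theta$, the map $\bd\mapsto\lambda_\bd$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\lambda_\bd=\lambda_{\bd'}$, and mark the objects attached to $\bd'$ with a prime. Add a sink $\infty$ to $Q$, with one arrow from every old vertex, and extend $\theta$ arbitrarily. Extend $\bd$ and $\bd'$ by non-positive entries at $\infty$, chosen so that the two forms agree on $\alpha_\infty$. This changes neither $\bt,\bff,\bt',\bff'$ nor the values of the forms at the old vertices. Every non-zero projective of the enlarged quiver has $\infty$ in its support. Hence representations of dimension $\bt$ or $\bt'$ now have no projective summands.

Choose $T\in\mathcal T$ and $F\in\mathcal F$ of dimensions $\bt$ and $\bff$. Since $\Hom(T,F)=0$, we have $\langle\bt,\bff\rangle\le0$. Since $\bt\hookrightarrow\bt+\bff$, we have $\langle\bt,\bff\rangle\ge0$. Let
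\[
Z=\tau T\oplus\bigoplus_p\mathcal I_p^{\oplus d_p^-},\qquad\bz=\underline\dim\,Z,
\]
where $\mathcal I_p$ is the indecomposable injective at $p$. Then $\tau^{-1}Z=T$, so $Z\in\mathcal Z$. Moreover $\langle\ba,\bz\rangle=\bd^-\cdot\ba-\langle\bt,\ba\rangle$ for all $\ba$. As $\bd^-$ and $\bff$ have disjoint supports, we get
\[
\langle\bff,\bz\rangle=0\qquad\text{and}\qquad\lambda_\bd=\langle-,\bz-\bff\rangle .
\]
The Euler form is non-degenerate, so $\bs\coloneqq\bff+\bz'=\bff'+\bz$.

By Lemma~\ref{lem:open}, $\Ext^1(F,Z')=0=\Ext^1(F',Z)$. Thus $\bff\hookrightarrow\bs$ and $\bff'\hookrightarrow\bs$. By openness, some representation $S$ of dimension $\bs$ has both a subrepresentation $F_1\in\mathcal F$ of dimension $\bff$ and a quotient $Z_1\in\mathcal Z$ of dimension $\bz$. Then $\Ext^1(F_1,Z_1)=0$, and so $\dim\Hom(F_1,Z_1)=\langle\bff,\bz\rangle=0$. Therefore $F_1$ lies in the kernel of $S\to Z_1$, which gives $\bff\le\bff'$. By symmetry $\bff=\bff'$, and hence $\bz=\bz'$.

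Finally put $\bu=\bd-\bff$, so that $\bu^+=\bt$ and $\bu^-=\bd^-$. Then $\langle\alpha_p,\bz\rangle=-u_p+\sum_{p'\to p}u_{p'}^+$. As the quiver is acyclic, these numbers determine $\bu$. Hence $\bd=\bd'$.
\end{proof}

\section{Cluster algebras}\label{sec:cluster}

\subsection{Acyclic cluster algebras}
We follow the conventions of \cite{FZ}. Let $\tB=(b_{ij})$ be an $m\times n$ integer matrix with top part $B$ and columns $\bb_1,\dots,\bb_n$. Put $\hat y_k=x^{\bb_k}$. Mutation at $k$ replaces $x_k$ by
\[
x_k'=x_k^{-1}(x^{\bb_k^-}+x^{\bb_k^+})=x^{\bb_k^--\alpha_k}(1+\hat y_k).
\]
The initial seed is $t_0$, and the data of a seed $t$ are written $x_{i;t}$, $\hat y_{k;t}$ and $\tB_t$. The rank of $\tB_t$ does not depend on $t$. The algebra $\cA(\tB)$ is generated by the cluster variables over $\Z[x_{n+1}^\pm,\dots,x_m^\pm]$. For $J\subseteq\{n+1,\dots,m\}$ let
\[
\mathcal U_J(\tB)=\bigcap_t\Z[x_j\mid j\in J][x_{i;t}^\pm\mid i\notin J].
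\]
Since $B$ is acyclic, $\mathcal U_\varnothing(\tB)=\cA(\tB)$ by \cite{Mu}. Let $\mathcal L_k$ be the ring of Laurent polynomials in the $x_i$ with $i\ne k$.

\begin{theorem}[{\cite[Proposition 1.8, Theorem 1.18, Corollary 1.21]{BFZ}}]\label{thm:bfz}
The standard monomials $Z_\bv=\prod_{k\in I}x_k^{v_k^-}(x_k')^{v_k^+}$, for $\bv\in\Z^n$, form a basis of $\cA(\tB)$ over $\Z[x_{n+1}^\pm,\dots,x_m^\pm]$. If $\tB$ has full rank, a Laurent polynomial $z$ lies in $\cA(\tB)$ if and only if it is Laurent in the $n$ adjacent seeds, that is,
\begin{equation}\label{eq:crit}
\text{for all $k\in I$ and $d>0$, the part of $z$ of degree $-d$ in $x_k$ lies in $\mathcal L_k\cdot(x_k')^d$.}
\end{equation}
\end{theorem}

Let $\cA_\bullet$ be the cluster algebra with principal coefficients $y_1,\dots,y_n$, with the $y_j$ inverted. The substitution $\pi\colon y_j\mapsto\prod_{i>n}x_i^{b_{ij}}$ sends $\hat y_j$ to $\hat y_j$. By \cite[Theorem 3.7]{FZ}, it sends each cluster variable of $\cA_\bullet$ to the corresponding one of $\cA(\tB)$, up to a Laurent monomial in the frozen variables.

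\subsection{Degree functions}
For a seed $t$ and $w\in\R^m$, let $\deg^t_w(z)$ be the maximum of $\ba\mapsto w\cdot\ba$ on $\Newt_t(z)$. This is additive on products, so it extends to the ambient field. We call $w$ \emph{generic} if its coordinates are linearly independent over $\Q$. In that case every non-zero Laurent polynomial has a unique leading term, and the leading coefficient is multiplicative.

\begin{lemma}\label{lem:deg}
Let $t'=\mu_k(t)$, $w\in\R^m$ and $w_i'=\deg_w^t(x_{i;t'})$. Then $\deg^t_w=\deg^{t'}_{w'}$. If $w$ is generic, so is $w'$. If in addition $\tB$ has full rank, the leading coefficients in the two seeds agree.
\end{lemma}

\begin{proof}
By multiplicativity it suffices to consider $z=\sum_{d\ge0}f_d\,x_{k;t'}^d$, where the $f_d$ are Laurent polynomials in the variables common to both seeds. In the seed $t$ the summands have different degrees in $x_{k;t}$, so they do not cancel. Both degrees of $z$ therefore equal $\max_d(\deg_w^tf_d+dw_k')$. Next, $w_k+w_k'$ is an integer combination of the $w_i$ with $i\ne k$, so genericity is preserved. In full rank, $x_{k;t'}$ is a sum of two distinct monomials and has leading coefficient $1$.
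\end{proof}

\section{Caldero--Chapoton functions}\label{sec:cc}

Let $\bv\in\Z^n$, and let $M$ be any locally free module of rank $\br=\bv^+$. In the next two propositions we use principal coefficients and put $X=x^{\bg(\bv)}F_M(\hat y)$.

\subsection{Membership in the cluster algebra}

\begin{proposition}\label{prop:member}
The function $X$ belongs to $\cA_\bullet$.
\end{proposition}

\begin{proof}
Fix $k$ and $(e_j)_{j\ne k}$. By \eqref{eq:exp}, the corresponding terms of $X$ have degree $-d$ in $x_k$, where $d=v_k-a-b$. Assume $d>0$, so that $v_k=r_k$. By \eqref{eq:crit}, it suffices to show that $(1+y)^d$ divides $\sum_{e_k}\chi(\Gr^H_\be(M))y^{e_k}$. We compute Euler characteristics along the map that forgets the component $N_k$ of a submodule $N$. It is then enough to prove the divisibility on each fibre.

So fix $(N_j)_{j\ne k}$. The fibre consists of the free submodules $N_k\subseteq M_k$ with $A\subseteq N_k\subseteq A'$, where
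\begin{equation}\label{eq:AA}
A=\operatorname{im}\Big(\bigoplus_{(k,j)\in\Omega}{}_kH_j\otimes N_j\to M_k\Big),\quad
A'=\ker\Big(M_k\to\bigoplus_{(j,k)\in\Omega}\Hom_{H_j}({}_jH_k,M_j/N_j)\Big).
\end{equation}
The two direct sums are free $H_k$-modules of ranks $a$ and $b$; see \cite[Section 5.1]{GLS1}. By the Smith normal form, $A$ lies in a free summand $L$ of $M_k$ of rank at most $a$, and $A'$ contains a free summand $L'$ of rank at least $r_k-b$. Choose $p_1,\dots,p_d\in L'$ that are linearly independent modulo $L+\operatorname{rad}M_k$. Then
\[
M_k=H_kp_1\oplus\dots\oplus H_kp_d\oplus L''
\]
for some free $L''\supseteq L$.

Let $(\CC^*)^d$ act by scaling the $p_i$ and trivially on $L''$. This action preserves $A$ and $A'$. Its fixed points in the fibre are the modules $N''\oplus\bigoplus_{i\in E}H_kp_i$, where $E\subseteq\{1,\dots,d\}$ is arbitrary and $N''$ is free with $A\subseteq N''\subseteq A'\cap L''$. A variety and its torus fixed locus have the same Euler characteristic. The sum over $E$ gives the factor $(1+y)^d$.
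\end{proof}

\subsection{Comparison with standard monomials}

\begin{proposition}\label{prop:tri}
Write $X-Z_\bv=\sum a_\bu Z_\bu$ with non-zero $a_\bu\in\Z[y^\pm]$. Every $\bu$ in this sum satisfies $\bu^+\le\bv^+$ and $\bu^+\ne\bv^+$.
\end{proposition}

\begin{proof}
Let $I'\subseteq I$ carry a total order $\prec$ such that the predecessors of each $j$ are either all less than $j$ or all greater than $j$. Treat all variables other than $(x_i)_{i\in I'}$ as coefficients. Let $\low(z)\in\Z^{I'}$ be the lexicographically smallest exponent of $z$. For $j\in I'$, one of the two monomials of
\[
x_jx_j'=\prod_{i>j}x_i^{|b_{ij}|}+y_j\prod_{i<j}x_i^{|b_{ij}|}
\]
involves no predecessor of $j$. So $\low(x_j')+\alpha_j$ is supported on indices $i\succ j$. Consequently, for $\bu^+$ supported in $I'$, the vector $\low(Z_\bu)$ is a strictly decreasing function of $\bu|_{I'}$ in the lexicographic order. Its first entry is minus the first entry of $\bu|_{I'}$.

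First take $I'=I$, ordered by $k\prec k+1\prec\dots\prec n\prec k-1\prec\dots\prec1$. The lowest terms of the $Z_\bu$ cannot cancel, so the smallest exponent of $x_k$ in $X-Z_\bv$ is $-\max u_k$. By \eqref{eq:exp} this is at least $-v_k$. As $k$ is arbitrary, every $\bu$ in the sum satisfies $\bu\le\bv$.

Now let $I'$ be the support of $\br$, with its natural order. Suppose that some $\bu$ in the sum has $\bu|_{I'}=\bv|_{I'}$. These terms add up to $Z_\bv$ times a non-zero coefficient, and hence $\low(X-Z_\bv)=\low(Z_\bv)$. We get a contradiction by showing that $X$ and $Z_\bv=x^{\bg(\bv)}\prod(1+\hat y_j)^{r_j}$ have the same lowest term.

For $j\in I'$, the exponent $(b_{ij})_{i\in I'}$ of $\hat y_j$ is lexicographically positive if $j$ is not a sink of the subgraph on $I'$. It is negative if $j$ is a non-isolated sink, and zero if $j$ is isolated. So the lowest exponent comes from those $\be$ for which $e_j$ is respectively $0$, $r_j$ or arbitrary. Such $\be$ are supported on sinks, so every choice of free $N_j\subseteq M_j$ of ranks $e_j$ is a submodule. Torus localization gives $\chi(\Gr_\be^H(M))=\prod\binom{r_j}{e_j}$, which is also the coefficient in $Z_\bv$.
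\end{proof}

\begin{theorem}\label{thm:any}
Choose any locally free module $M_\br$ of each rank $\br$. For $\tg\in\Z^m$, define $\bv$ by $\bg(\bv)=(g_1,\dots,g_n)$. For every $\tB$, the functions $x^\tg F_{M_{\bv^+}}(\hat y)$, indexed by $\tg\in\Z^m$, form a $\Z$-basis of $\cA(\tB)$.
\end{theorem}

\begin{proof}
Apply $\pi$ to Proposition~\ref{prop:tri}. Up to an invertible frozen monomial, $x^{\bg(\bv)}F_{M_{\bv^+}}(\hat y)$ equals $Z_\bv$ plus a combination of standard monomials $Z_\bu$ with $\sum u_i^+<\sum v_i^+$. By Theorem~\ref{thm:bfz} and induction on $\sum v_i^+$, these elements form a basis over $\Z[x_{n+1}^\pm,\dots,x_m^\pm]$.
\end{proof}

\section{Generic bases}\label{sec:generic}

\begin{definition}[\cite{MS}]\label{def:generic}
For $\tg\in\Z^m$ and $\bg(\bv)=(g_1,\dots,g_n)$, the \emph{generic CC function} is $X_\tg=x^\tg F_{\bv^+}(\hat y_1,\dots,\hat y_n)$.
\end{definition}

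By Theorem~\ref{thm:any}, the set $\cS$ of these functions is a basis of $\cA(\tB)$.

\subsection{Lifting generic modules}\label{sec:lift}
Fix $\br$. Let $\mathcal R$ be the affine space over $R$ of $\hH$-module structures on $(\hH_i^{r_i})_i$. Its special fibre is $\replf(H,\br)$. Its geometric generic fibre is the space of representations of $\overline Q$ of dimension $\overline\br$. For $0\le\be\le\br$, the product of Weil restrictions
\[
\mathcal G_\be=\prod_i\Res_{\hH_i/R}\Gr(e_i,r_i)
\]
is smooth and quasi-projective over $R$. It parametrizes tuples of direct summands $N_i$ of ranks $e_i$. (Free submodules of $H_i^{r_i}$ are summands, because $H_i$ is self-injective.)

Let $\mathcal E_\be\subseteq\mathcal G_\be\times\mathcal R$ be the locus where $(N_i)$ is a submodule. Over $\mathcal G_\be$ it is the kernel of a surjection from the trivial bundle with fibre $\mathcal R$ onto the vector bundle $\bigoplus\Hom_{\hH_i}({}_i\hH_j\otimes N_j,\hH_i^{r_i}/N_i)$. So the projection $p_\be\colon\mathcal E_\be\to\mathcal R$ is a morphism of smooth $R$-schemes. By \eqref{eq:euler}, their dimensions differ by $\langle\be,\br-\be\rangle$.

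All of this is defined over $\CC[\epsilon]$: replace power series by polynomials. By generic smoothness, there is a non-zero polynomial $\delta$ in $\epsilon$ and the coordinates of $\mathcal R$ with the following property. Where $\epsilon\delta\ne0$, every $p_\be$ is smooth and every representation of $\overline Q$ is general. (Smooth morphisms may have empty fibres.) We may assume that $\epsilon\nmid\delta$. Applying generic smoothness again, choose a dense open set $U\subseteq\replf(H,\br)$ on which $\delta\ne0$ and $F_M=F_\br$, and over which the special fibre of every $p_\be$ is a smooth morphism.

From now on let $M\in U$, let $\widehat M\in\mathcal R(R)$ be any lift of $M$, and put
\[
V=\widehat M\otimes_R\overline\K,\qquad\mathcal Y_\be=p_\be^{-1}(\widehat M).
\]

\begin{lemma}\label{lem:lift}
The representation $V$ is general. The $R$-scheme $\mathcal Y_\be$ is smooth of relative dimension $\langle\be,\br-\be\rangle$, with special fibre $\Gr_\be^H(M)$. We have $\mathcal Y_\be(R)=\mathcal Y_\be(\K)$, and this set surjects onto $\Gr^H_\be(M)$.
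\end{lemma}

\begin{proof}
The element $\delta(\widehat M)$ is a unit of $R$. So $V$ is general and the generic fibre of $\mathcal Y_\be$ is smooth. By the fibrewise criterion, $p_\be$ is also smooth at all points above $M$. Each $\hH_i$ is a discrete valuation ring, so $N\mapsto N\cap\widehat M$ is inverse to the map $\mathcal Y_\be(R)\to\mathcal Y_\be(\K)$. The surjectivity is Hensel's lemma.
\end{proof}

The next statement is proved for rigid modules in \cite{GLS2}, by the same kind of reduction. See also \cite[Proposition 8.1]{F3}.

\begin{corollary}\label{cor:D}
The polynomial $F_\br$ is independent of $D$.
\end{corollary}

\begin{proof}
Since $F_\br$ factors over the components of $C$, we may assume that $C$ is connected. It then suffices to compare $D$ with $kD$. By \eqref{eq:trunc}, the modules $\widehat M/\epsilon^k\widehat M$ with $M\in U$ form a dense open subset of $\replf(H(C,kD,\Omega),\br)$. Their locally free submodules of rank $\be$ are the points of $\mathcal Y_\be(R/\epsilon^k)$. By smoothness, each reduction map $\mathcal Y_\be(R/\epsilon^{j+1})\to\mathcal Y_\be(R/\epsilon^j)$ is surjective and its fibres are affine spaces. So these varieties all have the same Euler characteristic.
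\end{proof}

\subsection{Newton polytopes}
Define
\[
P(\br)=\conv\{\be\in\N^n\mid\overline\be\hookrightarrow\overline\br\}.
\]
Given a linear form $\theta$ on $\R^n$, let $\overline\theta$ take the value $\theta(\alpha_i)/c_i$ at every vertex above $i$, so that $\overline\theta(\overline\be)=\theta(\be)$. This form is Galois invariant. Hence the associated subrepresentations $T_{\min}\subseteq T_{\max}$ of $V$ are Galois stable, and they descend to $\K$. In particular their dimensions have the form $\overline\bt_{\min}$ and $\overline\bt_{\max}$. Both $\bt_{\min}$ and $\bt_{\max}$ maximize $\theta$ on $P(\br)$, and every maximizer $\be$ satisfies $\bt_{\min}\le\be\le\bt_{\max}$.

For quivers, the relation between vertices and unique subrepresentations used in the next proof is found in \cite{BKT,F1}.

\begin{proposition}\label{prop:newton}
The Newton polytope of $F_\br$ is $P(\br)$. If $\be$ is a vertex, then $V$ has exactly one subrepresentation of dimension $\overline\be$, and $y^\be$ has coefficient $1$ in $F_\br$.
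\end{proposition}

\begin{proof}
If $\Gr_\be^H(M)\ne\varnothing$, then $V$ has a subrepresentation of dimension $\overline\be$ by Lemma~\ref{lem:lift}. So $\be\in P(\br)$. Conversely, let $\be$ be a vertex, and choose $\theta$ whose only maximizer is $\be$. Then $T_{\min}=T_{\max}$ is the only subrepresentation of dimension $\overline\be$, and it is defined over $\K$. Thus $\mathcal Y_\be(\K)$ is a point, and by Lemma~\ref{lem:lift} so is $\Gr_\be^H(M)$.
\end{proof}

\subsection{Valuative independence}

\begin{theorem}\label{thm:val}
Let $\tB$ be arbitrary. Then $\Newt_{t_0}(X_\tg)=\tg+\tB P(\bv^+)$. For every seed $t$ and generic $w$, the numbers $\deg^t_wX_\tg$ with $\tg\in\Z^m$ are pairwise distinct, and the leading coefficients equal $1$ if $\tB$ has full rank. In particular \eqref{eq:val} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:deg} we may assume $t=t_0$. Let $w$ be generic, $\theta(\be)=w\cdot\tB\be$ and $\br=\bv^+$. Let $I_0=\{k\in I\mid\bb_k=0\}$. We claim that the leading term of $X_\tg$ is
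\begin{equation}\label{eq:lead}
2^{\sum_{k\in I_0}r_k}\,x^{\tg+\tB\bt_{\min}}.
\end{equation}
A vertex $k\in I_0$ is isolated and contributes the factor $(1+\hat y_k)^{r_k}=2^{r_k}$. To prove the claim we may therefore assume that $\br$ vanishes on $I_0$.

Put $\bs=\bt_{\max}-\bt_{\min}\ge0$. Since $\theta(\bs)=0$ and $w$ is generic, $\tB\bs=0$. If $k$ is a sink of the subgraph on the support of $\bs$, then $0=(B\bs)_k=\sum_{j>k}b_{kj}s_j$, so $k$ is isolated in this subgraph. Every component has a sink, so the subgraph has no arrows. Hence $T_{\max}/T_{\min}$ is semisimple. The form $\overline\theta$ is non-positive on its simple summands and vanishes on their sum, so it vanishes on each. For $k$ in the support of $\bs$ this gives $w\cdot\bb_k=0$, that is, $k\in I_0$. Thus $\bs=0$. So $\theta$ has a unique maximizer on $P(\br)$, and \eqref{eq:lead} follows from Proposition~\ref{prop:newton}. Letting $w$ vary gives the formula for $\Newt_{t_0}(X_\tg)$.

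Now apply Section~\ref{sec:quiver} to $\overline Q$ and $\overline\theta$. If $p$ is a vertex above $k$, then \eqref{eq:exp} and the arrow counts of Section~\ref{sec:unfold} give
\[
\lambda_{\overline\bv}(\alpha_p)=(\bg(\bv)+B\bt_{\min})_k .
\]
By Proposition~\ref{prop:inj}, the first $n$ entries of the exponent in \eqref{eq:lead} determine $\bv$, and hence $\bt_{\min}$. The whole exponent then determines $\tg$. So the degrees are distinct.

It follows that the two polytopes in \eqref{eq:val} have the same support function at all generic $w$. By continuity they are equal.
\end{proof}

\subsection{Cluster monomials and frozen variables}
We now detect cluster monomials by their one-point Newton polytopes. A similar argument is used for theta functions in \cite{F4}.

\begin{theorem}\label{thm:basis}
For every $\tB$, the basis $\cS$ is independent of $D$ and contains all cluster monomials. For every set $J$ of frozen indices, $\cS\cap\mathcal U_J(\tB)$ is a $\Z$-basis of $\mathcal U_J(\tB)$. It consists of the $X_\tg$ with
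\[
g_j+\sum_{i\in I}b_{ji}e_i\ge0\qquad\text{for all $j\in J$ and $\be\in P(\bv^+)$}.
\]
\end{theorem}

\begin{proof}
Independence of $D$ is Corollary~\ref{cor:D}. Let $u$ be a cluster monomial in a seed $t$, and assume first that the coefficients are principal. Let $X\in\cS$ occur in the expansion of $u$. By \eqref{eq:val}, $\Newt_t(X)$ is contained in the point $\Newt_t(u)$. So $X$ is a scalar multiple of $u$. Its leading coefficient is $1$, so $X=u$. The general case follows by applying $\pi$, because $\cS$ is stable under multiplication by frozen Laurent monomials.

An element of $\cA(\tB)$ lies in $\mathcal U_J(\tB)$ if and only if all its Newton polytopes lie in the half-spaces $\{a_j\ge0\}$, $j\in J$. By \eqref{eq:val}, this condition passes to every basis element occurring in it. For $w=-\alpha_j$ with $j$ frozen, Lemma~\ref{lem:deg} gives $w'=w$. So the condition may be tested in $t_0$, where Theorem~\ref{thm:val} yields the stated inequalities.
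\end{proof}

\begin{remark}
With principal coefficients, $x^{\bg(\bv)}F_{\bv^+}(\hat y)$ has denominator vector $\bv$. This follows from \eqref{eq:exp} on taking $\be=(r_1,\dots,r_k,0,\dots,0)$. A rigid module has an open orbit, so its $F$-polynomial is the generic one. The denominator vectors of non-initial cluster variables are the ranks of the indecomposable rigid locally free modules (see \cite[Section 4]{MS}). So Theorem~\ref{thm:basis} also gives the formula of \cite[Theorem 1.1]{MS} without the affine hypothesis.
\end{remark}

\subsection{Tropical parametrization}
Assume that $\tB$ has full rank. An element $z$ is \emph{pointed} at $\bh\in\Z^m$ in the seed $t$ if $z=x_t^\bh F(\hat y_t)$ for a polynomial $F$ with constant term $1$. It is \emph{compatibly pointed at all seeds} \cite{Q2} if it is pointed in every seed and the vectors $\bh,\bh'$ in seeds $t$ and $\mu_k(t)$ always satisfy
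\begin{equation}\label{eq:trop}
h_k'=-h_k,\qquad h_i'=h_i+b_{ik}^+h_k+b_{ik}h_k^-\quad(i\ne k).
\end{equation}
Here the $b_{ik}$ are the entries of $\tB_t$. We use two known facts. First, cluster variables are compatibly pointed at all seeds, by \cite[Corollary 5.5]{GHKK} and \cite[Proposition 4.2]{NZ}. Second, an acyclic seed is injective-reachable, and hence so is every seed $t$ \cite[Section 2.3]{Q2}. Thus for each $i\in I$ there is a cluster variable $u_i$ that is pointed in $t$ at a vector whose first $n$ entries are $-\alpha_i$.

\begin{theorem}\label{thm:pointed}
If $\tB$ has full rank, every $X\in\cS$ is compatibly pointed at all seeds.
\end{theorem}

\begin{proof}
Let $z=x_t^\bh F(\hat y_t)\in\cA(\tB)$ be pointed in $t$, and let $l_k(z)$ be the degree of $F(0,\dots,y_k,\dots,0)$. Since $z$ is Laurent in $t'=\mu_k(t)$, this polynomial is divisible by $(1+y_k)^{h_k^-}$. So $l_k(z)\ge h_k^-$.

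Suppose that $z$ is also pointed at $\bh'$ in $t'$. Choose a generic $w$ for which $\hat y_{k;t}$ has degree close to $1$ and the other $\hat y_{j;t}$ have very negative degrees. Then all $\hat y_{j;t'}$ have negative degree, and $w_k'=-w_k+\sum_ib_{ik}^+w_i$. Lemma~\ref{lem:deg} gives $w\cdot(\bh+l_k(z)\tB_t\alpha_k)=w'\cdot\bh'$. Comparing the coefficients of the $w_i$, we see that \eqref{eq:trop} holds if and only if $l_k(z)=h_k^-$. In particular $l_k(u_i)=\delta_{ik}$.

Now fix $t$ and a generic $w$ for which all $\hat y_{j;t}$ have negative degree. Let $x_t^\bh$ be the leading term of $X$. A frozen monomial times $\prod_{i\in I}x_{i;t}^{h_i^+}u_i^{h_i^-}$ is an element $u$ pointed at $\bh$, with $l_k(u)=h_k^-$ for all $k$. By Theorem~\ref{thm:val}, $X$ is the only basis element of the same degree as $u$. So it occurs in $u$, and $\Newt_t(X)\subseteq\Newt_t(u)$.

Mutation preserves the field $\Q(\hat y)$ and replaces $x_k$ by a Laurent monomial times $1+\hat y_k$. Hence $X$ is a Laurent monomial in $x_t$ times an element of $\Q(\hat y_t)$, and its exponents lie in $\bh+\tB_t\Z^n$. The inclusion of polytopes now shows that $X$ is pointed at $\bh$ and that $l_k(X)\le l_k(u)=h_k^-$. So $l_k(X)=h_k^-$ for all $t$ and $k$, which proves the theorem.
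\end{proof}

\begin{example}
The basis $\cS$ is not obtained by folding the generic basis of a quiver. Let $C=\begin{bsmallmatrix}2&-2\\-4&2\end{bsmallmatrix}$, $D=\operatorname{diag}(2,1)$ and $\br=(2,3)$, so that $H_1=\CC[\varepsilon]/\varepsilon^2$. A module of rank $\br$ is a linear map $\xi\mapsto A_0(\xi)+\varepsilon A_1(\xi)$ from $\CC^3$ to $2\times2$ matrices over $H_1$. Generically $A_0$ is injective, and $\Gr^H_{(1,1)}$ is the locus in $\mathbb P^2$ where the determinant vanishes. This is a transverse intersection of two conics. One finds
\[
F_\br=1+2y_1+4y_1y_2+y_1^2(1+y_2)^3 .
\]
The matrix $B$ is the folding of the quiver $2\rightrightarrows1\leftleftarrows2'$. Up to symmetry, the dimension vectors above $\br$ are $(2;3,0)$ and $(2;2,1)$. The relevant generic quiver Grassmannians are a conic and two points, respectively. Both give the coefficient $2$ for $y_1y_2$.
\end{example}

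\section{Quantum generic bases}\label{sec:quantum}

\subsection{Quantum cluster algebras}
Let $\Lambda$ be a skew-symmetric integer matrix with $\tB^T\Lambda=(D\ \,0)$ for a positive diagonal matrix $D$. Then $\tB$ has full rank and $D$ is a symmetrizer of $C$ \cite[Proposition 3.3]{BZ}. We use this $D$ to define $\hH$. The quantum torus has a $\Z[q^{\pm1/2}]$-basis $\{x^\ba\}$ with $x^\ba x^{\ba'}=q^{\Lambda(\ba,\ba')/2}x^{\ba+\ba'}$. The bar involution fixes each $x^\ba$ and inverts $q^{1/2}$. It fixes the normalized quantum cluster monomials of all seeds \cite[Section 6]{BZ}.

Put $q_k=q^{c_k/2}$, and define symmetric Gaussian binomials by
\[
G_d(y)\coloneqq\prod_{j=1}^d(1+q_k^{d+1-2j}y)=\sum_s\qb ds y^s .
\]
The variable $x_k'=x^{\bb_k^--\alpha_k}+x^{\bb_k^+-\alpha_k}$ satisfies
\begin{equation}\label{eq:power}
(x_k')^d=\sum_s\qb ds x^{d(\bb_k^--\alpha_k)+s\bb_k}.
\end{equation}
Since $B$ is acyclic, the quantum cluster algebra $\cA_q=\cA_q(\tB,\Lambda)$ equals its upper bound \cite[Theorems 5.1 and 7.5]{BZ}. So it consists of the elements of the quantum torus satisfying \eqref{eq:crit}, where $\mathcal L_k$ is now spanned by the $x^\ba$ with $a_k=0$.

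\subsection{Graded monodromy traces}
Let $\sigma\in\operatorname{Gal}(\overline\K/\K)$ be the topological generator that multiplies $\epsilon^{1/N}$ by $e^{2\pi i/N}$. For a smooth projective $\K$-variety $Y$ put
\[
\Psi(Y)=\sum_i(-1)^i\operatorname{Tr}\big(\sigma\mid H^i(Y_{\overline\K},\Q_\ell)\big)\,q^{i/2}.
\]
Tate twists are trivial over $\K$, so $\Psi$ respects the blow-up relation. By Bittner's presentation of the Grothendieck ring \cite[Theorem 3.1]{Bi}, it extends to a ring homomorphism $K_0(\mathrm{Var}_\K)\to\Q_\ell[q^{1/2}]$. We need three properties.
\begin{itemize}
\item[($\Psi1$)] If $Y$ maps to $\Spec\K'$ for a finite extension $\K'\ne\K$, then $\Psi(Y)=0$. Indeed, we may assume $Y$ smooth and projective, and then $\sigma$ permutes the $[\K':\K]$ summands of its cohomology cyclically.
\item[($\Psi2$)] We have $\Psi(\Res_{\K_k/\K}\Gr(s,h))=q_k^{s(h-s)}\qb hs$. Indeed, $\sigma$ permutes the factors of $\Gr(s,h)^{c_k}$ cyclically, so only the $c_k$-th tensor powers of Schubert classes contribute.
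\item[($\Psi3$)] Let $\mathcal Y$ be a smooth separated $R$-scheme of finite type with projective generic fibre $Y$ and $\mathcal Y(R)=Y(\K)$. Then $\Psi(Y)|_{q^{1/2}=1}$ is the Euler characteristic of the special fibre. This is the trace formula of Nicaise and Sebag \cite[Theorem 5.4]{NS}.
\end{itemize}
Ungraded monodromy traces were used as cluster characters by Fei \cite{F2}.

\begin{definition}
With the notation of Section~\ref{sec:lift} for $\br=\bv^+$, let $Y_\be$ be the generic fibre of $\mathcal Y_\be$. Put
\[
\psi_\be=q^{-\langle\be,\br-\be\rangle/2}\,\Psi(Y_\be),\qquad X_\tg^q=\sum_\be\psi_\be\,x^{\tg+\tB\be}.
\]
\end{definition}

\begin{lemma}\label{lem:psi}
The coefficient $\psi_\be$ lies in $\Z[q^{\pm1/2}]$ and does not depend on $M\in U$ or its lift. It is bar-invariant and equals $\chi(\Gr_\be^H(M))$ at $q^{1/2}=1$. It vanishes outside $P(\br)$ and equals $1$ at the vertices.
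\end{lemma}

\begin{proof}
Consider the model of $p_\be$ over $\CC[\epsilon]$. It is smooth and projective over the complex variety $\{\epsilon\delta\ne0\}$. The formal arc $\widehat M$ meets the smooth connected divisor $\{\epsilon=0,\ \delta\ne0\}$ transversally. By the comparison theorem and Abhyankar's lemma, $\sigma$ acts on $H^i$ as the topological monodromy along a meridian of this divisor. All such meridians are conjugate, and they act on integral cohomology. This proves the first sentence.

The variety $Y_\be$ is smooth and projective of pure dimension $\langle\be,\br-\be\rangle$, or empty. So the hard Lefschetz theorem gives bar invariance. The value at $q^{1/2}=1$ follows from ($\Psi3$) and Lemma~\ref{lem:lift}. Finally, $Y_\be$ is empty outside $P(\br)$, and it is a point at each vertex by Proposition~\ref{prop:newton}.
\end{proof}

\begin{proposition}\label{prop:qmember}
Every $X^q_\tg$ belongs to $\cA_q$.
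\end{proposition}

\begin{proof}
Fix $k$ and $(e_j)_{j\ne k}$, and assume that $d=r_k-a-b>0$ in the notation of \eqref{eq:exp}. If $a_k=0$, then $\Lambda(\ba,\bb_k)=0$. So multiplying \eqref{eq:power} by $x^\ba$ shifts its exponents and scales all its terms by one power of $q^{1/2}$. To verify \eqref{eq:crit}, it therefore suffices to show that $G_d(y)$ divides $\sum_{e_k}\psi_\be y^{e_k}$. As $G_d$ is monic, we may do this over $\Q_\ell[q^{\pm1/2}]$.

Define $A$ and $A'$ over $\K$ as in \eqref{eq:AA}. Consider the $\K$-variety of tuples $(N_j)_{j\ne k}$ that respect the arrows not incident to $k$ and satisfy $A\subseteq A'$. At a geometric point, $A$ and $A'$ have components indexed by the vertices $p$ above $k$. Stratify by the Galois orbit of the tuple $(\dim A_p,\operatorname{codim}A_p')_p$. If this tuple is not constant, the stratum maps to the spectrum of a proper extension of $\K$. By ($\Psi1$), its preimage in $Y_\be$ contributes nothing.

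On each remaining stratum the tuple has a constant value $(a_0,b_0)$, with $a_0\le a$ and $b_0\le b$. There $A'/A$ is Zariski locally free over $\mathcal O\otimes_\K\K_k$, of rank $h=r_k-a_0-b_0$. So the preimage in $Y_\be$ is a Zariski locally trivial bundle with fibre $\Res_{\K_k/\K}\Gr(s,h)$, where $s=e_k-a_0$. By \eqref{eq:euler}, up to a summand independent of $e_k$,
\[
\langle\be,\br-\be\rangle=c_ke_k(r_k-e_k+a-b).
\]
By ($\Psi2$), the stratum thus contributes a scalar multiple of
\[
y^{a_0}\sum_s\qb hs q_k^{\nu s}y^s=y^{a_0}G_h(q_k^\nu y),\qquad\nu=(b-b_0)-(a-a_0).
\]
Since $h-d=(b-b_0)+(a-a_0)$, we have $|\nu|\le h-d$ and $\nu\equiv h-d\pmod 2$. So every factor of $G_d(y)$ occurs in $G_h(q_k^\nu y)$.
\end{proof}

\subsection{The quantum basis}

\begin{theorem}\label{thm:quantum}
The elements $X^q_\tg$, $\tg\in\Z^m$, form a bar-invariant $\Z[q^{\pm1/2}]$-basis of $\cA_q$ that specializes to $\cS$. This basis satisfies \eqref{eq:val} in every seed and contains all quantum cluster monomials. For every set $J$ of frozen indices, it contains a basis of the subalgebra of elements that are polynomial in the $x_j$, $j\in J$.
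\end{theorem}

\begin{proof}
By Lemma~\ref{lem:psi}, $X_\tg^q$ is bar-invariant and specializes to $X_\tg$. In $t_0$ the two have the same Newton polytope, with coefficient $1$ at the vertices. By Theorem~\ref{thm:val}, the $X^q_\tg$ have distinct leading monomials for each generic $w$. In particular they are linearly independent.

To prove spanning, let $\Pi\subset\R^m$ be a polytope and let $N$ be the number of $\tg$ with $\Newt_{t_0}(X_\tg)\subseteq\Pi$. By \eqref{eq:val}, the elements of $\cA(\tB)\otimes\Q$ supported in $\Pi$ form a space of dimension $N$. The elements of $\cA_q\otimes\Q$ supported in $\Pi$ form a free $\Q[q^{\pm1/2}]$-module $E$ of finite rank. By \eqref{eq:crit}, setting $q^{1/2}=1$ maps $E$ into the former space.

The kernel of this map is $(q^{1/2}-1)E$. Indeed, if $f\in\mathcal L_k\otimes\Q$ and $f\cdot(x_k')^d$ vanishes at $q^{1/2}=1$, then so does $f$; hence division by $q^{1/2}-1$ preserves \eqref{eq:crit}. It follows that $E$ has rank at most $N$. By Proposition~\ref{prop:qmember}, $E$ contains $N$ of the $X_\tg^q$. So every $z\in\cA_q$ supported in $\Pi$ is a $\Q(q^{1/2})$-linear combination of these. Subtracting leading terms one at a time shows that the coefficients lie in $\Z[q^{\pm1/2}]$. This proves the basis property.

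The proof of Lemma~\ref{lem:deg} applies to quantum tori, which are Ore domains. The only change is that leading coefficients agree up to powers of $q^{1/2}$. So the degrees of the $X^q_\tg$ are distinct in every seed. This gives \eqref{eq:val}, and with it the last assertion.

Finally, let $u$ be a quantum cluster monomial in a seed $t$. By \eqref{eq:val}, a basis element occurring in $u$ has a one-point Newton polytope in $t$. Its leading coefficient is a power of $q^{1/2}$, so it equals $q^{j/2}u$ for some $j$. Both elements are bar-invariant, so $j=0$.
\end{proof}

\end{document}
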